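\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks,linkcolor=blue,citecolor=purple]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbf{Z}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title{An Elementary Proof of the Almost Sure Central Limit Theorem
under Strong Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hu, Wang and Dong proved an almost sure central limit theorem, with unbounded
test functions, for random sequences that are strongly approximated by a
Brownian motion. We give a short, self-contained proof based on one variance
bound. It uses no path property of Brownian motion and no ergodic theorem, and
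it shows that their condition on the gaps of the time sequence is unnecessary
once the average is normalized by its total weight. We also shorten the proof of
their law of the iterated logarithm for the center of mass.

\vskip 0.2cm
\noindent{\it MSC:} primary 60F15; secondary 60F05; 60G15

\vskip 0.2cm
\noindent{\it Keywords:} Almost sure central limit theorem, strong
approximation, Gebelein's inequality, center of mass, law of the iterated
logarithm
\end{abstract}

\section{Introduction and main results}\label{sec1}

Fix numbers $0\le b_0<b_1<b_2<\cdots$ with $b_n\to\infty$, and put
\[
d_k=\frac{b_k-b_{k-1}}{b_k},\qquad D_n=\sum_{k=1}^n d_k .
\]
Let $\Z$ be a standard normal variable. The almost sure central limit theorem
(ASCLT) for a real random sequence $\{M_n,n\ge1\}$ is the assertion that
\begin{equation}\label{ASCLT}
\frac1{\log b_n}\sum_{k=1}^n d_k\,f\Big(\frac{M_k}{\sqrt{b_k}}\Big)
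\rightarrow \E f(\Z)\quad\mathrm{a.s.}
\end{equation}
for bounded continuous $f$. For partial sums of standardized i.i.d.\ variables
and $b_n=n$, it is due to Brosamler \cite{Br}, Schatte \cite{Sch}, and Lacey and
Philipp \cite{LP}. Berkes and Cs\'aki \cite{BC} developed a general theory of
such weighted averages. Unbounded $f$ were studied by Berkes, Cs\'aki and
Horv\'ath \cite{BCH} and Ibragimov and Lifshits \cite{IL} for i.i.d.\ summands,
and by Berkes and H\"ormann \cite{BH} for independent summands.

Hu, Wang and Dong \cite[Theorem 1.1]{HWD} dispensed with independence. They
assumed that, for a standard Brownian motion $\{W(t),t\ge0\}$,
\begin{equation}\label{approx}
M_n-W(b_n)=o(\sqrt{b_n})\quad\mathrm{a.s.},
\end{equation}
and that
\begin{equation}\label{gap}
b_{n+1}-b_n=o(b_n/\log\log b_n).
\end{equation}
They then proved \eqref{ASCLT} for every continuous $f$ with
$|f(x)|\le e^{\gamma x^2}$, where $\gamma<1/2$. Our main purpose is to give an
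elementary proof of this result. The argument yields the following stronger
statement.

\begin{theorem}\label{thm1}
Assume \eqref{approx}. Let $f:\mathbb R\to\mathbb R$ be a Borel function that is
continuous almost everywhere and satisfies $|f(x)|\le Ce^{\gamma x^2}$ for some
$C>0$ and $\gamma<1/2$. Then
\begin{equation}\label{main}
\frac1{D_n}\sum_{k=1}^n d_k\,f\Big(\frac{M_k}{\sqrt{b_k}}\Big)
\rightarrow \E f(\Z)\quad\mathrm{a.s.}
\end{equation}
If $b_{n+1}/b_n\to1$, and in particular if \eqref{gap} holds, then
$D_n\sim\log b_n$ and \eqref{ASCLT} follows.
\end{theorem}

\begin{remark}
No gap condition is needed for \eqref{main}. Taking $f=1$, we see that under
\eqref{approx} the relation \eqref{ASCLT} holds for all these $f$ if and only if
$D_n\sim\log b_n$.
\end{remark}

\begin{remark}
The proof in \cite{HWD} starts from a continuous-time ASCLT for $W$ with
unbounded test functions, quoted from \cite{BH}. To return to discrete time, it
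controls $W(t)/\sqrt t$ on each interval $[b_n,b_{n+1}]$ by the law of the
iterated logarithm and the Cs\"org\H{o}--R\'ev\'esz increment theorem \cite{CR}.
This is where the full strength of \eqref{gap} is used. It then treats three
classes of test functions in turn.

We never leave discrete time, so none of these three theorems is needed. All we
use about $W$ is the joint law of $W(b_j)$ and $W(b_k)$, and a single comparison
handles every $f$.
\end{remark}

\begin{remark}
The tools are classical. Bounding a variance and passing to a subsequence is the
method of \cite{LP,BC}. The covariance bound \eqref{cov} below is Gebelein's
inequality \cite{Ge} with a worse constant; we prove it by using independent
summands, in the spirit of Dembo, Kagan and Shepp \cite{DKS}. The closest
relative of our Lemma \ref{lem2} is the strong law that Be\'ska and Ciesielski
\cite{BeC} derived from Gebelein's inequality. It concerns unweighted averages
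of Gaussian sequences whose correlations are uniformly summable, which excludes
$W(k)/\sqrt k$. Finally, the envelope in our last step extends to all $f$ a
comparison made in \cite{HWD} for $f(x)=e^{\gamma x^2}$.
\end{remark}

The second general result of \cite{HWD} concerns the center of mass
$n^{-1}\sum_{k=1}^nM_k$. For elephant random walks this quantity was studied by
Bercu and Laulin \cite{BL} and by Zhang \cite{Zh}. Write
$\phi(t)=\sqrt{2t\log\log t}$ for $t\ge3$. Recall that a positive sequence
$\{c_n\}$ is regularly varying with index $\rho$ if
$c_{\lfloor\lambda n\rfloor}/c_n\to\lambda^\rho$ for every $\lambda>0$.

\begin{theorem}[{\cite[Theorem 1.2]{HWD}}]\label{thm2}
Let $\{a_n\}$ and $\{b_n\}$ be positive and regularly varying, with indices
$\rho_1>-1$ and $\rho_2\ge0$. Suppose that $b_n\uparrow\infty$,
$b_{n+1}/b_n\to1$, and
\begin{equation}\label{approx2}
M_n/a_n-W(b_n)=o(\phi(b_n))\quad\mathrm{a.s.}
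\end{equation}
Then
\begin{equation}\label{mass}
\limsup_{n\to\infty}\frac{|\sum_{k=1}^nM_k|}{na_n\phi(b_n)}
=\Big(\frac{2}{(1+\rho_1+\rho_2)(2+2\rho_1+\rho_2)}\Big)^{1/2}\quad\mathrm{a.s.}
\end{equation}
\end{theorem}

\begin{remark}
As in \cite{HWD}, we deduce Theorem \ref{thm2} from the theorems of Karamata and
Strassen. Evaluating a linear functional on the limit set goes back to Strassen
\cite{St}. What we add is a change of variable that absorbs the weights $a_k$.
It removes the need for Potter's bounds, the increment theorem, and a separate
argument for $\rho_2=0$.
\end{remark}

Sections \ref{sec2} and \ref{sec3} prove Theorems \ref{thm1} and \ref{thm2} and
can be read independently. We do not revisit the applications to step-reinforced
random walks in \cite{HWD}. The letter $C$ stands for a finite constant, not
depending on $n$, whose value may change from line to line.

\section{Proof of Theorem \ref{thm1}}\label{sec2}

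We have $0<d_k\le1$. Also $D_n\to\infty$, because
$D_n-D_m\ge(b_n-b_m)/b_n\to1$ as $n\to\infty$ for each fixed $m$. Set
\[
\xi_k=\frac{W(b_k)}{\sqrt{b_k}},\qquad
T_n(g)=\frac1{D_n}\sum_{k=1}^nd_k\,g(\xi_k).
\]
Each $\xi_k$ is standard normal, so $\E T_n(g)=\E g(\Z)$ whenever $g(\Z)$ is
integrable.

\begin{lemma}\label{lem1}
For every bounded Borel function $h$, we have $\Var T_n(h)\le 8\Var h(\Z)/D_n$.
\end{lemma}

\begin{proof}
For $j\le k$, the Gaussian pair $(\xi_j,\xi_k)$ has correlation
$\rho=\sqrt{b_j/b_k}\in(0,1]$. Let $m=\lfloor\rho^{-2}\rfloor\ge\rho^{-2}/2$,
take independent standard normal variables $Z_0,\dots,Z_m$, and put
\[
Y=\rho(Z_1+\dots+Z_m)+\sqrt{1-m\rho^2}\,Z_0 .
\]
Each pair $(Z_i,Y)$ with $1\le i\le m$ has the law of $(\xi_j,\xi_k)$. By the
Cauchy--Schwarz inequality,
\begin{equation}\label{cov}
\Cov\big(h(\xi_j),h(\xi_k)\big)
=\Cov\Big(\frac1m\sum_{i=1}^mh(Z_i),\,h(Y)\Big)
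\le\frac{\Var h(\Z)}{\sqrt m}\le2\sqrt{b_j/b_k}\,\Var h(\Z).
\end{equation}
Moreover,
\[
\sum_{j=1}^kd_j\sqrt{b_j}=\sum_{j=1}^k\frac{b_j-b_{j-1}}{\sqrt{b_j}}
\le\int_0^{b_k}\frac{dt}{\sqrt t}=2\sqrt{b_k}.
\]
Therefore
\[
\Var T_n(h)\le\frac{4\Var h(\Z)}{D_n^2}\sum_{k=1}^nd_k\sum_{j=1}^kd_j\sqrt{b_j/b_k}
\le\frac{8\Var h(\Z)}{D_n}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem2}
If $g$ is Borel and $\E|g(\Z)|^p<\infty$ for some $p>1$, then
$T_n(g)\to\E g(\Z)$ a.s.
\end{lemma}

\begin{proof}
By linearity we may assume $g\ge0$. For $K>0$, let $h=\min(g,K)$, so that
$0\le g-h\le K^{1-p}g^p$. Apply Lemma \ref{lem1} to $h$ and the triangle
inequality to $g-h$. With $K=D_n^{1/(2p)}$ and $\delta=(p-1)/(2p)$, this gives
\[
\E|T_n(g)-\E g(\Z)|\le\frac{\sqrt8\,K}{\sqrt{D_n}}+2K^{1-p}\,\E g(\Z)^p
\le CD_n^{-\delta}.
\]
Let $n_m$ be the first $n$ with $D_n\ge m^{2/\delta}$. Then
$\sum_m\E|T_{n_m}(g)-\E g(\Z)|\le C\sum_mm^{-2}<\infty$, so
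$T_{n_m}(g)\to\E g(\Z)$ a.s. Since $g\ge0$, for $n_m\le n\le n_{m+1}$ we have
\[
\frac{D_{n_m}}{D_{n_{m+1}}}\,T_{n_m}(g)\le T_n(g)
\le\frac{D_{n_{m+1}}}{D_{n_m}}\,T_{n_{m+1}}(g).
\]
Both ratios tend to $1$, because $d_k\le1$ gives
$m^{2/\delta}\le D_{n_m}<m^{2/\delta}+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
We may assume $0<\gamma<1/2$. For $m\ge1$, define
\[
f_m(x)=\sup_{|y-x|<1/m}f(y).
\]
This function is lower semicontinuous, hence Borel. It satisfies
$|f_m(x)|\le Ce^{\gamma(|x|+1)^2}$, and the $p$th power of this bound is
integrable under the normal law for $1<p<1/(2\gamma)$.

By \eqref{approx}, almost surely $|M_k/\sqrt{b_k}-\xi_k|<1/m$, and so
$f(M_k/\sqrt{b_k})\le f_m(\xi_k)$, for all large $k$. Since $D_n\to\infty$,
finitely many terms do not affect the limit, and Lemma \ref{lem2} yields
\[
\limsup_{n\to\infty}\frac1{D_n}\sum_{k=1}^nd_k\,f\Big(\frac{M_k}{\sqrt{b_k}}\Big)
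\le\lim_{n\to\infty}T_n(f_m)=\E f_m(\Z)\quad\mathrm{a.s.}
\]
As $m\to\infty$, we have $f_m\to f$ at every continuity point of $f$, so
$\E f_m(\Z)\to\E f(\Z)$ by dominated convergence. The upper limit is thus at
most $\E f(\Z)$ a.s. The same bound for $-f$ completes the proof of \eqref{main}.

Finally, if $b_{k+1}/b_k\to1$, then $d_k\to0$ and
$d_k\sim-\log(1-d_k)=\log b_k-\log b_{k-1}$. Summing over $k\ge2$ gives
$D_n\sim\log b_n$.
\end{proof}

\begin{remark}
One null set serves for all $f$. Let
$\mu_n=D_n^{-1}\sum_{k\le n}d_k\delta_{M_k/\sqrt{b_k}}$, and apply \eqref{main}
to the countably many functions $I(x\le q)$ and $e^{\gamma x^2}$, with $q$ and
$\gamma<1/2$ rational. Outside a single null set, $\mu_n$ converges weakly to the
law of $\Z$, and each $f$ as in Theorem \ref{thm1} satisfies
$\sup_n\int|f|^p\,d\mu_n<\infty$ for some $p>1$. The continuous mapping theorem
and uniform integrability then give $\int f\,d\mu_n\to\E f(\Z)$.
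\end{remark}

\section{Proof of Theorem \ref{thm2}}\label{sec3}

Put $A_n=\sum_{k=1}^na_k$ and $r=\rho_2/(1+\rho_1)$. We use two classical
results. Karamata's theorem (see \cite[Proposition 1.5.8 and Section 1.9]{BGT})
states that
\begin{equation}\label{Kar}
A_n\sim na_n/(1+\rho_1).
\end{equation}
In particular, $\{A_n\}$ is regularly varying with index $1+\rho_1$. Strassen's
theorem \cite{St} states that, almost surely, the functions
\[
\eta_N(s)=W(Ns)/\phi(N),\qquad 0\le s\le1,\quad N=3,4,\dots,
\]
form a relatively compact sequence in $C[0,1]$ whose set of limit points is
\[
\mathscr S=\Big\{h:\ h\text{ is absolutely continuous},\ h(0)=0,\
\int_0^1h'(s)^2\,ds\le1\Big\}.
\]

\begin{lemma}\label{lem3}
For $0<u<1$, let $k_n(u)=\min\{k\ge1:A_k\ge uA_n\}$. Then
$b_{k_n(u)}/b_n\to u^r$.
\end{lemma}

\begin{proof}
Take $0<\lambda<u^{1/(1+\rho_1)}<\lambda'$. For large $n$, regular variation
gives $A_{\lfloor\lambda n\rfloor}<uA_n<A_{\lfloor\lambda'n\rfloor}$, and hence
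$b_{\lfloor\lambda n\rfloor}\le b_{k_n(u)}\le b_{\lfloor\lambda'n\rfloor}$.
All limit points of $b_{k_n(u)}/b_n$ therefore lie in
$[\lambda^{\rho_2},(\lambda')^{\rho_2}]$. Let $\lambda$ and $\lambda'$ tend to
$u^{1/(1+\rho_1)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Fix a sample point at which \eqref{approx2} and Strassen's theorem hold. Since
$\phi$ increases to infinity, \eqref{approx2} gives
\[
\sum_{k=1}^nM_k=\sum_{k=1}^na_kW(b_k)+o\big(A_n\phi(b_n)\big).
\]
For $1\le k\le n$, the function $k_n$ equals $k$ on an interval of length
$a_k/A_n$. Let the integers $n$ and $N$ tend to infinity in such a way that
$b_n\le N$ and $N/b_n\to1$. Then $\phi(N)\sim\phi(b_n)$, and
\begin{equation}\label{key}
\frac{\sum_{k=1}^nM_k}{A_n\phi(N)}
=\int_0^1\eta_N\Big(\frac{b_{k_n(u)}}{N}\Big)\,du+o(1)
=\int_0^1\eta_N(u^r)\,du+o(1).
\end{equation}
The last step follows from Lemma \ref{lem3} and dominated convergence, since the
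relatively compact family $\{\eta_N\}$ is uniformly bounded and equicontinuous.

Every large $n$ can be paired in this way with $N=\lceil b_n\rceil$. Since
$b_{n+1}/b_n\to1$, every large $N$ can be paired with the largest $n$ such that
$b_n\le N$. Thus \eqref{key} implies
\[
\limsup_{n\to\infty}\frac{|\sum_{k=1}^nM_k|}{A_n\phi(b_n)}
=\limsup_{N\to\infty}\Big|\int_0^1\eta_N(u^r)\,du\Big|
=\max_{h\in\mathscr S}\Big|\int_0^1h(u^r)\,du\Big|.
\]
For $h\in\mathscr S$, Fubini's theorem gives
$\int_0^1h(u^r)\,du=\int_0^1h'(s)\psi(s)\,ds$, where
$\psi(s)=\int_0^1I(s<u^r)\,du$. By the Cauchy--Schwarz inequality, with equality
at $h'=\psi/\|\psi\|_2$, the maximum is $\|\psi\|_2$. Finally,
\[
\|\psi\|_2^2=\int_0^1\!\!\int_0^1\min(u,v)^r\,du\,dv=\frac2{(r+1)(r+2)} .
\]
Substituting $r=\rho_2/(1+\rho_1)$ and using \eqref{Kar}, we obtain \eqref{mass}.
\end{proof}

\end{document}
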